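\documentclass[journal,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newcommand{\field}[1]{\mathbb{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\vs}[1]{\boldsymbol{#1}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\vs{1}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Darboux Transformation:\\ Multisolitons of Minimum Temporal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This letter determines the multisolitons with prescribed eigenvalues that leave
the least energy outside a given time window. For any number of distinct complex
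eigenvalues and any window, the global minimum over the norming constants is the
value of a semidefinite program, and all minimizers follow from a polynomial
factorization. Every local minimum is shown to be global. Closed forms are
obtained for long windows and for two imaginary eigenvalues. They show that
unimodular norming constants, previously regarded as asymptotically optimal, miss
the minimum by an explicit factor.
\end{abstract}

\section{Introduction}
This letter concerns the concentration in time of the $K$-soliton solutions of the
focusing nonlinear Schr\"odinger equation. Fiber optic schemes based on the
nonlinear Fourier transform~\cite{TPLWFK2017} must truncate these signals to a
window $[-\tau,\tau]$. The eigenvalues fix the total energy, so a basic design
problem is to choose the norming constants $b_k$ that lose as little of it as
possible.

Vaibhav computed the lost energy exactly from the Darboux
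matrix~\cite{V2018CNSNS} and then obtained its complex gradient in $\bigO{K^3}$
operations, for use in local optimization~\cite{V2019}. The latter work also
optimizes the relative phase of a symmetric $2$-soliton, and argues that
$|b_k|=1$ is optimal for large $\tau$. For imaginary eigenvalues, the same choice
was singled out numerically in~\cite{ADB2017,SABT2017}, and it underlies the
estimates in~\cite{SABT2018,A2018}. Adding a continuous spectrum permits compact
support~\cite{SVPK2020}, but the signal is then no longer a multisoliton. To our
knowledge, the global minimum has not been determined for any $K\geq2$.

We solve this problem for all $K$ and $\tau$ by identifying it with the dual of a
convex Nevanlinna--Pick problem (Theorem~\ref{thm:main}). We also prove that
there are no spurious local minima (Theorem~\ref{thm:local}), and give the
gradient in a form that costs $\bigO{K^2}$. When one eigenvalue is closer to the
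real axis than all the others, the minimum has a closed form for large $\tau$. For
$K\geq2$, it lies below the value for $|b_k|=1$ by a factor that tends to an
explicit constant $\Gamma>1$ (Corollary~\ref{cor:long}). Our results concern a
single pulse with free phases. They do not address the worst case over all phases,
which is the criterion used for phase modulation in~\cite{SABT2017,SABT2018}.

The argument is modeled on the classical duality between $H^1$ and $H^\infty$
interpolation, and on the factorization of an $H^1$ function into two $H^2$
functions of equal modulus~\cite{MR1950,S1967}. Excluding local minima through a
convex reformulation is an idea familiar from~\cite{BM2005}.

Sec.~\ref{sec:TW} contains the results on the temporal width. Sec.~\ref{sec:SW}
records a by-product for the spectral width, and Sec.~\ref{sec:examples} works out
two examples.

\section{Temporal Width}\label{sec:TW}
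Fix $\tau>0$ and distinct eigenvalues $\zeta_1,\ldots,\zeta_K$ in the open upper
half-plane $\field{C}_+$, and put $\eta_k=\Im\zeta_k$. The $K$-soliton $q$ with
norming constants $\vs{b}\in(\field{C}\setminus\{0\})^K$ has energy
$C_0=4\sum_k\eta_k$. Let $\E^{(-)}(t)$ and $\E^{(+)}(t)$ be the integrals of
$|q|^2$ over $(-\infty,t]$ and $[t,\infty)$. We study
\begin{equation}
\E(\vs{b})=\E^{(-)}(-\tau)+\E^{(+)}(\tau),\qquad
\E_{\min}=\inf_{\vs{b}}\E(\vs{b}).
\end{equation}
A translation of $q$ only changes $\vs{b}$, so centering the window costs nothing.

We write $\ovl{f}(\zeta)=f(\zeta^*)^*$ and $p(\zeta)=\prod_k(\zeta-\zeta_k)$.
Products and quotients of vectors are taken entrywise, $[\vs{r}]$ is the diagonal
matrix with entries $r_k$, and $\one$ is the vector of ones. Set
\begin{equation}
M_{kj}=\frac{i}{\zeta_k-\zeta_j^*},\qquad
f_{\vs{c}}(\zeta)=\sum_{j=1}^K\frac{ic_j}{\zeta-\zeta_j^*}.
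\end{equation}
Then $f_{\vs{c}}(\zeta_k)=(M\vs{c})_k$ and
$\int_{\field{R}}|f_{\vs{c}}|^2=2\pi\vs{c}^\dagger M\vs{c}$, so $M$ is positive
definite. The $f_{\vs{c}}$ are exactly the functions $Y/\ovl{p}$ with $Y$ a
polynomial of degree less than $K$, and taking residues gives
\begin{equation}\label{eq:res}
f_{\vs{c}}=Y/\ovl{p}\quad\Longrightarrow\quad
c_k^*=i\ovl{Y}(\zeta_k)/p'(\zeta_k).
\end{equation}

We use the following facts about the Darboux matrix~\cite{V2018CNSNS}. The Jost
solutions are $(\vs{\phi},\vs{\psi})=\ovl{p}^{\,-1}D_Ke^{-i\sigma_3\zeta t}$, where
\begin{equation}
D_K(t;\zeta)=\begin{pmatrix}\ovl{A}&-\ovl{B}\\B&A\end{pmatrix}.
\end{equation}
Here $A$ is a monic polynomial in $\zeta$ of degree $K$, and $\deg B<K$. Both can
be computed in $\bigO{K^2}$ operations. Moreover,
\begin{equation}\label{eq:asymp}
\frac{D_K}{\ovl{p}}=I+\frac{1}{2i\zeta}
\begin{pmatrix}\E^{(-)}&q\\q^*&\E^{(+)}\end{pmatrix}+\bigO{\zeta^{-2}}.
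\end{equation}
With $r_k=b_ke^{2i\zeta_kt}$, the relation $\vs{\phi}=b_k\vs{\psi}$ at $\zeta_k$
reads
\begin{equation}\label{eq:pair}
B(\zeta_k)=r_kA(\zeta_k),\qquad \ovl{A}(\zeta_k)=-r_k\ovl{B}(\zeta_k).
\end{equation}

These equations lead to the classical Cauchy-matrix form of the
solution~\cite{FT1987}. Put $B/\ovl{p}=f_{\vs{c}}$. The second condition says that
$A/\ovl{p}=1-f_{\vs{r}^*\vs{c}}$, and the first becomes
\begin{equation}
G\vs{c}=\vs{r},\qquad G=M+[\vs{r}]M[\vs{r}]^\dagger.
\end{equation}
Thus each $\vs{r}\in(\field{C}\setminus\{0\})^K$ has a unique pair
$(A_{\vs{r}},B_{\vs{r}})$, and $B_{\vs{r}}\neq0$. Comparing zeros and leading
coefficients gives
\begin{equation}\label{eq:det}
A\ovl{A}+B\ovl{B}=p\ovl{p}.
\end{equation}
Since the zeros of $p\ovl{p}$ are simple, $D_K(t;\zeta_k)\neq0$, so the pair also
determines $\vs{r}$. The pair of $\one/\vs{r}$ is
$(\ovl{A}_{\vs{r}},-\ovl{B}_{\vs{r}})$. Defining
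$F(\vs{r})=2\vs{r}^\dagger G^{-1}\vs{r}$, we read off from~\eqref{eq:asymp} that
\begin{equation}\label{eq:tails}
\begin{gathered}
\E^{(+)}(t)=F(\vs{r}),\qquad q^*(t)=-2\,\one^\dagger G^{-1}\vs{r},\\
\E^{(-)}(t)=F(\one/\vs{r})=2\,\one^\dagger G^{-1}\one=C_0-F(\vs{r}).
\end{gathered}
\end{equation}
Let $x_k=b_ke^{2i\zeta_k\tau}$, $y_k=b_k^{-1}e^{2i\zeta_k\tau}$ and
$z_k=e^{4i\zeta_k\tau}$. The problem is then to minimize
\begin{equation}
\E=F(\vs{x})+F(\vs{y})\quad\text{subject to}\quad\vs{x}\vs{y}=\vs{z}.
\end{equation}

\subsection{Derivatives with respect to the discrete spectrum}
The Wirtinger derivatives $\partial_{r_k}$ and $\partial_{\zeta_k}$ act only on
the $k$th row of $G_{kj}=M_{kj}(1+r_kr_j^*)$. Differentiating $F$ with $\vs{r}$
and the eigenvalues as independent variables, and using~\eqref{eq:res}, we get
\begin{align}
\gamma_k(\vs{r})&:=r_k\partial_{r_k}F=2c_k^*(M\vs{c})_k
=\frac{2i(B_{\vs{r}}\ovl{B}_{\vs{r}})(\zeta_k)}{p'(\zeta_k)\ovl{p}(\zeta_k)},\\
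\delta_k(\vs{r})&:=\partial_{\zeta_k}F
=2c_k^*\sum_j\frac{G_{kj}c_j}{\zeta_k-\zeta_j^*}.
\end{align}
Consequently,
\begin{equation}
\begin{split}
b_k\partial_{b_k}\E&=\gamma_k(\vs{x})-\gamma_k(\vs{y}),\\
\partial_{\zeta_k}\E&=2i\tau\left(\gamma_k(\vs{x})+\gamma_k(\vs{y})\right)
+\delta_k(\vs{x})+\delta_k(\vs{y}).
\end{split}
\end{equation}
Two Darboux matrices and~\eqref{eq:res} therefore give the whole gradient in
$\bigO{K^2}$ operations, the cost expected from the general
principle of~\cite{BS1983}.

The polynomial $B_{\vs{x}}\ovl{B}_{\vs{x}}-B_{\vs{y}}\ovl{B}_{\vs{y}}$ is real and
has degree at most $2K-2$, so it vanishes at every $\zeta_k$ only if it is zero.
Hence $\vs{b}$ is stationary if and only if
\begin{equation}\label{eq:stat}
|B_{\vs{x}}|=|B_{\vs{y}}|\quad\text{and}\quad|A_{\vs{x}}|=|A_{\vs{y}}|
\quad\text{on }\field{R}.
\end{equation}
In particular, every choice of signs $b_k=\pm1$ is stationary for every $\tau$.
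The gradient alone does not identify the minimum.

\subsection{Lower bounds for the energy in the tails}
For $u$ holomorphic in $\field{C}_+$, put
\[
\kappa(u)=-\lim_{\eta\to\infty}2\eta\log|u(i\eta)|
\]
whenever this limit exists and is finite. It is additive over products, and it
equals $\Re\kappa_0$ if $u=1+\kappa_0/(2i\zeta)+\bigO{\zeta^{-2}}$. Call a pair
$(u,v)$ of holomorphic functions in $\field{C}_+$ \emph{admissible for} $\vs{r}$
if $\kappa(u)$ exists and
\[
|u|^2+|v|^2\leq1,\qquad v(\zeta_k)=r_ku(\zeta_k)\quad(1\leq k\leq K).
\]
By~\eqref{eq:det} and the maximum principle, $(A_{\vs{r}},B_{\vs{r}})/\ovl{p}$ is
admissible, and $\kappa(A_{\vs{r}}/\ovl{p})=F(\vs{r})$. This pair is extremal, a
fact in the spirit of minimum energy pulse synthesis~\cite{E2004}.

\begin{lemma}\label{lem:var}
If $(u,v)$ is admissible for $\vs{r}$, then $F(\vs{r})\leq\kappa(u)$. Equality
holds only if $(u,v)$ is a constant unimodular multiple of
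$(A_{\vs{r}},B_{\vs{r}})/\ovl{p}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:pair}, $h=(u\ovl{A}_{\vs{r}}+v\ovl{B}_{\vs{r}})/p$ is holomorphic in
$\field{C}_+$. The Cauchy--Schwarz inequality and~\eqref{eq:det} give
$\limsup|h|\leq1$ at every point of $\field{R}\cup\{\infty\}$, so $|h|\leq1$.
Since $|u(i\eta)|\to1$, we have $v(i\eta)\to0$, and therefore
\[
|h(i\eta)|=1-\frac{\kappa(u)-F(\vs{r})}{2\eta}+o(1/\eta).
\]
This proves the inequality. The Schwarz--Pick lemma gives
$1-|h(i\eta)|\geq(1-|h(i)|)/(2\eta)$ for $\eta\geq1$, so equality forces $h$ to be
a unimodular constant. The boundary values then satisfy the Cauchy--Schwarz
inequality with equality, whence $(u,v)=h\,(A_{\vs{r}},B_{\vs{r}})/\ovl{p}$.
\end{proof}

A \emph{Schur function} is a holomorphic function in $\field{C}_+$ of modulus at
most one. Let $\Theta$ and $S$ be Schur functions such that $\kappa(\Theta)$
exists and $\Theta(\zeta_k)=z_kS(\zeta_k)$ for all $k$. For any $\vs{b}$, the pair
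$(\Theta A_{\vs{x}},SB_{\vs{x}})/\ovl{p}$ is admissible for
$\vs{x}/\vs{z}=\one/\vs{y}$. Lemma~\ref{lem:var} gives
$C_0-F(\vs{y})\leq\kappa(\Theta)+F(\vs{x})$, that is,
\begin{equation}\label{eq:weak}
\E(\vs{b})\geq C_0-\kappa(\Theta).
\end{equation}
If $\Theta(i\eta)\to1$, equality requires
\begin{equation}\label{eq:equal}
\Theta A_{\vs{x}}=\ovl{A}_{\vs{y}},\qquad SB_{\vs{x}}=-\ovl{B}_{\vs{y}}.
\end{equation}

To construct such functions, introduce the Pick matrix
$\Pi(\vs{s})=M-[\vs{s}]M[\vs{s}]^\dagger$. Pick's theorem~\cite[Ch.~I]{G1981}
states that a Schur function with $S(\zeta_k)=s_k$ exists if and only if
$\Pi(\vs{s})\succeq0$. Let $\mathcal{S}$ be the compact convex set of these
vectors $\vs{s}$. For $\vs{s}\in\mathcal{S}$,
\[
\Pi(\vs{z}\vs{s})=\Pi(\vs{z})+[\vs{z}]\Pi(\vs{s})[\vs{z}]^\dagger\succ0,
\]
because $\Pi(\vs{z})$ is the Gram matrix of the functions $e^{i\zeta_kt}$ on
$[0,4\tau]$. On the open convex set where $\Pi(\vs{w})\succ0$, define
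\begin{equation}
J(\vs{w})=2(\one-\vs{w})^\dagger\Pi(\vs{w})^{-1}(\one-\vs{w}).
\end{equation}
This function is convex, being the maximum over $\vs{d}$ of the convex functions
$4\Re\vs{d}^\dagger(\one-\vs{w})-2\vs{d}^\dagger\Pi(\vs{w})\vs{d}$. The next lemma
uses a standard state-space computation from interpolation theory~\cite{BGR1990}.

\begin{lemma}\label{lem:pick}
Let $\Pi=\Pi(\vs{w})\succ0$, and put
\begin{equation}\label{eq:P}
\vs{d}=\Pi^{-1}(\one-\vs{w}),\qquad P=\ovl{p}\,(1-f_{\vs{w}^*\vs{d}}).
\end{equation}
Then all zeros of $P$ lie in the open lower half-plane $\field{C}_-$, and
$\ovl{P}=\ovl{p}\,(1-f_{\vs{d}})$. The Schur function $\Theta=\ovl{P}/P$ satisfies
$\Theta(\zeta_k)=w_k$ and $\kappa(\Theta)=J(\vs{w})$. Moreover,
\begin{equation}\label{eq:half}
C_0-J(\vs{w})=2\kappa(P/\ovl{p})=4\Re\vs{w}^\dagger\vs{d}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=\operatorname{diag}(\zeta_k)$, $H=Z^\dagger+i\vs{d}\vs{w}^\dagger$ and
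$H_1=Z^\dagger+i\vs{d}\one^\dagger$. The characteristic polynomials of $H$ and
$H_1$ are $P$ and $\ovl{p}(1-f_{\vs{d}})$. From
$Z\Pi-\Pi Z^\dagger=i(\one\one^\dagger-\vs{w}\vs{w}^\dagger)$ we obtain
\begin{gather*}
\Pi H_1=H^\dagger\Pi=Z\Pi-i\vs{w}(\one-\vs{w})^\dagger,\\
\Pi H-H^\dagger\Pi=-i(\one-\vs{w})(\one-\vs{w})^\dagger.
\end{gather*}
The first line shows that $H_1$ is similar to $H^\dagger$, which gives the formula
for $\ovl{P}$. If $H\vs{e}=\lambda\vs{e}$ with $\vs{e}\neq0$, the second gives
\[
2(\Im\lambda)\,\vs{e}^\dagger\Pi\vs{e}=-|(\one-\vs{w})^\dagger\vs{e}|^2\leq0.
\]
For real $\lambda$ we would have $(\one-\vs{w})^\dagger\vs{e}=0$ and then
$Z\Pi\vs{e}=\lambda\Pi\vs{e}$, which is impossible. So $\Im\lambda<0$.

The equation $\Pi\vs{d}=\one-\vs{w}$ says that $\ovl{P}(\zeta_k)=w_kP(\zeta_k)$.
Expansion at infinity gives $\kappa(\Theta)=2(\one-\vs{w})^\dagger\vs{d}$ and
$\kappa(P/\ovl{p})=2\Re\vs{w}^\dagger\vs{d}$. Finally,
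$\kappa(\Theta)+2\kappa(P/\ovl{p})=\kappa(P\ovl{P}/\ovl{p}^{\,2})=C_0$, since
$P\ovl{P}$ is real and monic.
\end{proof}

\subsection{Optimal norming constants}
The best of the bounds~\eqref{eq:weak} is attained.

\begin{theorem}\label{thm:main}
For all distinct $\zeta_1,\ldots,\zeta_K\in\field{C}_+$ and all $\tau>0$,
\begin{equation}\label{eq:main}
\E_{\min}=C_0-\min_{\vs{s}\in\mathcal{S}}J(\vs{z}\vs{s}).
\end{equation}
The optimal $\vs{s}$ is unique. So is its Schur interpolant, which has the form
$S=\ovl{R}/R$ for a polynomial $R$ of degree less than $K$ with all its zeros in
$\field{C}_-$. Let $P$ be given by~\eqref{eq:P} with $\vs{w}=\vs{z}\vs{s}$. Then
\begin{equation}\label{eq:N}
N=(p\ovl{p}-P\ovl{P})/(R\ovl{R})
\end{equation}
is a nonzero polynomial that is nonnegative on $\field{R}$. The global minimizers
of $\E$ are exactly the vectors
\begin{equation}\label{eq:opt}
b_k=e^{-2i\zeta_k\tau}\,\frac{R(\zeta_k)g(\zeta_k)}{P(\zeta_k)},
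\end{equation}
where $g$ is a polynomial with $g\ovl{g}=N$. Each of them satisfies
$b_k^2=-g(\zeta_k)/\ovl{g}(\zeta_k)$ and has equal energies in the two tails.
\end{theorem}
\begin{proof}
Let $\vs{s}$ be any minimizer in~\eqref{eq:main} and $S$ any Schur interpolant of
it. Take $\vs{d}$, $P$ and $\Theta$ from Lemma~\ref{lem:pick} with
$\vs{w}=\vs{z}\vs{s}$. By~\eqref{eq:weak}, $\E_{\min}\geq C_0-J(\vs{w})$.

\emph{Multipliers.} The objective is smooth and convex. The map $\Pi$ is concave
in the semidefinite order, and $\Pi(\vs{0})=M\succ0$. The Karush--Kuhn--Tucker
conditions are therefore necessary~\cite[Sec.~5.9]{BV2004}. Write the positive
semidefinite multiplier as $2\sum_l\vs{c}_l\vs{c}_l^\dagger$. The conditions say
that $\Pi(\vs{s})\vs{c}_l=0$ and that
$J(\vs{z}\vs{s})-2\sum_l\vs{c}_l^\dagger\Pi(\vs{s})\vs{c}_l$ is stationary at
$\vs{s}$. Since $\partial_{w_k}J=-2d_k^*P(\zeta_k)/\ovl{p}(\zeta_k)$, we get
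\begin{equation}\label{eq:kkt}
z_kd_k^*\frac{P(\zeta_k)}{\ovl{p}(\zeta_k)}
=\sum_lc_{l,k}^*\,f_{\vs{s}^*\vs{c}_l}(\zeta_k).
\end{equation}
By~\eqref{eq:res} and Lemma~\ref{lem:pick},
\begin{equation}\label{eq:d}
d_k^*=-iP(\zeta_k)/p'(\zeta_k)\neq0,
\end{equation}
so at least one $\vs{c}_l$ is nonzero.

\emph{The form of $S$.} Add an arbitrary node $\zeta\in\field{C}_+$ to the Pick
matrix of $S$. The enlarged matrix is positive semidefinite and its quadratic form
vanishes at $(\vs{c}_l,0)$, so it annihilates this vector. Its last row gives
\[
f_{\vs{c}_l}=Sf_{\vs{s}^*\vs{c}_l}.
\]
Hence $S$ is rational of degree less than $K$. The functions $f_{\vs{c}_l}$ and
$f_{\vs{s}^*\vs{c}_l}$ have the same $L^2$ norm, because
$\vs{c}_l^\dagger\Pi(\vs{s})\vs{c}_l=0$. Thus $|S|=1$ on $\field{R}$, and
$S=\ovl{R}/R$ as claimed. As $R$ and $\ovl{R}$ are coprime, there are polynomials
$g_l$ with
\[
f_{\vs{s}^*\vs{c}_l}=Rg_l/\ovl{p},\qquad f_{\vs{c}_l}=\ovl{R}g_l/\ovl{p}.
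\]
By~\eqref{eq:res}, $c_{l,k}^*=i(R\ovl{g}_l)(\zeta_k)/p'(\zeta_k)$. With
$N=\sum_lg_l\ovl{g}_l$, equation~\eqref{eq:kkt} becomes
\begin{equation}\label{eq:key}
z_kP(\zeta_k)^2+R(\zeta_k)^2N(\zeta_k)=0.
\end{equation}
Multiplication by $s_k$ shows that $P\ovl{P}+R\ovl{R}N$ vanishes at every
$\zeta_k$. This polynomial is real and monic of degree $2K$, so it equals
$p\ovl{p}$. This proves the assertions about~\eqref{eq:N}.

\emph{Attainment.} Since $N\geq0$ on $\field{R}$, it has a factorization
$N=g\ovl{g}$. For any such $g$, put
\[
x_k=(Rg/P)(\zeta_k),\qquad y_k=-(R\ovl{g}/P)(\zeta_k).
\]
By~\eqref{eq:key}, $\vs{x}\vs{y}=\vs{z}$. These vectors therefore come from the
nonzero constants~\eqref{eq:opt}, and $b_k^2=x_k/y_k$. By~\eqref{eq:N}, the pairs
$(P,Rg)/\ovl{p}$ and $(P,-R\ovl{g})/\ovl{p}$ are admissible for $\vs{x}$ and
$\vs{y}$. Lemma~\ref{lem:var} and~\eqref{eq:half} bound each of $F(\vs{x})$ and
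$F(\vs{y})$ by $(C_0-J(\vs{w}))/2$. Together with the lower bound, this
proves~\eqref{eq:main} and the equality of the two tail energies.

\emph{Converse.} Any minimizer $\vs{b}$ satisfies~\eqref{eq:equal}. Since $P$ and
$\ovl{P}$ are coprime and of degree $K$, the first equation gives
$A_{\vs{x}}=A_{\vs{y}}=P$. The second gives $B_{\vs{x}}=Rg$ for a polynomial $g$,
and~\eqref{eq:det} gives $g\ovl{g}=N$. So $\vs{b}$ has the form~\eqref{eq:opt}.
Finally, for a fixed minimizer $\vs{b}$, the formula
$S=-\ovl{B}_{\vs{y}}/B_{\vs{x}}$ holds whichever $\vs{s}$ and $S$ were chosen.
Both are therefore unique.
\end{proof}

\begin{rem}
By Schur complements, the minimum in~\eqref{eq:main} is the least $\rho$ for which
\[
\begin{pmatrix}M&[\vs{s}]\\{[\vs{s}]^\dagger}&M^{-1}\end{pmatrix}\succeq0,\quad
\begin{pmatrix}\rho/2&(\one-\vs{w})^\dagger&0\\
\one-\vs{w}&M&[\vs{w}]\\0&[\vs{w}]^\dagger&M^{-1}\end{pmatrix}\succeq0
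\]
for some $\vs{s}$, with $\vs{w}=\vs{z}\vs{s}$. This is a semidefinite program in
$2K+1$ real variables. Since $\deg N\leq2K-2$, there are at most $2^{K-1}$ optimal
pulses up to a constant phase.
\end{rem}

Optimality can also be read directly from the Darboux matrices at the two ends of
the window.

\begin{cor}\label{cor:test}
A vector $\vs{b}$ is a global minimizer if and only if $A_{\vs{x}}=A_{\vs{y}}$,
all zeros of this polynomial lie in $\field{C}_-$, and
$\ovl{B}_{\vs{y}}/B_{\vs{x}}$ has no pole in $\field{C}_+$.
\end{cor}
\begin{proof}
Necessity was shown above. Conversely, these conditions and~\eqref{eq:det} make
$\Theta=\ovl{A}_{\vs{y}}/A_{\vs{x}}$ and $S=-\ovl{B}_{\vs{y}}/B_{\vs{x}}$ Schur
functions. By~\eqref{eq:pair}, $\Theta(\zeta_k)=z_kS(\zeta_k)$. Since
$\kappa(\Theta)=C_0-\E(\vs{b})$, optimality follows from~\eqref{eq:weak}.
\end{proof}

\subsection{Local minima}
\begin{theorem}\label{thm:local}
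Every local minimizer of $\E$ on $(\field{C}\setminus\{0\})^K$ is a global
minimizer.
\end{theorem}
\begin{proof}
Suppose that $\vs{b}$ is a local minimizer with $\E(\vs{b})>\E_{\min}$. Let
$(A_1,B_1)$ and $(A_2,B_2)$ be the pairs of $\vs{x}$ and $\vs{y}$.

These pairs cannot both vanish at the same $\zeta_k$. Indeed, if
$A_1(\zeta_k)=B_1(\zeta_k)=0$, then $(A_1,B_1)/\ovl{p}$ stays admissible when
$x_k$ alone is changed. Since a pair determines its vector, Lemma~\ref{lem:var}
shows that every such change strictly lowers $F(\vs{x})$. If the same held for
$\vs{y}$, every change of $b_k$ would lower $\E$.

Let $(A_j^\circ,B_j^\circ)$ be the pairs of a global minimizer. For
$0<\epsilon<1$, put
\begin{align*}
U_\epsilon&=(1-\epsilon)A_1A_2+\epsilon A_1^\circ A_2^\circ,\\
V_\epsilon&=(1-\epsilon)B_1B_2+\epsilon B_1^\circ B_2^\circ.
\end{align*}
Then $V_\epsilon(\zeta_k)=z_kU_\epsilon(\zeta_k)$. The Cauchy--Schwarz inequality
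gives $|U_\epsilon|+|V_\epsilon|\leq|p|^2$ on $\field{R}$, and expansion at
infinity gives
\begin{equation}\label{eq:descent}
\kappa(U_\epsilon/\ovl{p}^{\,2})=(1-\epsilon)\E(\vs{b})+\epsilon\E_{\min}
<\E(\vs{b}).
\end{equation}
We convert $(U_\epsilon,V_\epsilon)$ into norming constants near $\vs{b}$.

By continuity of zeros, $V_\epsilon$ has, for small $\epsilon$, a divisor
$B_{1\epsilon}$ that has the degree of $B_1$ and tends to $B_1$ as $\epsilon\to0$.
The quotient $B_{2\epsilon}$ tends to $B_2$. Likewise,
$U_\epsilon=A_{1\epsilon}A_{2\epsilon}$ with $A_{j\epsilon}\to A_j$.

For a polynomial $Y\neq0$, let $Y^\sharp$ be the unique polynomial without zeros
in $\field{C}_+$ such that $|Y^\sharp|=|Y|$ on $\field{R}$ and $Y^\sharp(i)>0$. On
nonzero polynomials of bounded degree this operation is continuous: if
$Y_n\to Y$, the $Y_n^\sharp$ are bounded, and by Hurwitz's theorem every limit
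point has the properties that define $Y^\sharp$. In $\field{C}_+$, define
\[
\chi_\epsilon=(A_{2\epsilon}^\sharp/A_{1\epsilon}^\sharp)^{1/2},\qquad
\omega_\epsilon=(B_{2\epsilon}^\sharp/B_{1\epsilon}^\sharp)^{1/2},
\]
with the branches that are positive at $i$. Since $\vs{b}$
satisfies~\eqref{eq:stat}, both functions tend to $1$ locally uniformly. Set
\begin{align*}
(u_1,v_1)&=(\chi_\epsilon A_{1\epsilon},\,\omega_\epsilon B_{1\epsilon})/\ovl{p},\\
(u_2,v_2)&=(\chi_\epsilon^{-1}A_{2\epsilon},\,
\omega_\epsilon^{-1}B_{2\epsilon})/\ovl{p}.
\end{align*}
The functions $u_j^2$ and $v_j^2$ are rational and have no poles in $\field{C}_+$.
Their moduli on $\field{R}$ are $|U_\epsilon|/|p|^2$ and $|V_\epsilon|/|p|^2$, so
they have no poles on $\field{R}\cup\{\infty\}$ either. The maximum principle
gives $|u_j|^2+|v_j|^2\leq1$ in $\field{C}_+$. As $|u_j^2(\infty)|=1$, each
$\kappa(u_j)$ exists, and their sum is the left side of~\eqref{eq:descent}.

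For each $k$, at least one of $A_1(\zeta_k)$ and $A_2(\zeta_k)$ is nonzero,
by~\eqref{eq:pair} and the first step. If $A_1(\zeta_k)\neq0$, put
$x_k^\epsilon=(v_1/u_1)(\zeta_k)$ and $y_k^\epsilon=z_k/x_k^\epsilon$. Otherwise,
put $y_k^\epsilon=(v_2/u_2)(\zeta_k)$ and $x_k^\epsilon=z_k/y_k^\epsilon$. These
numbers are defined for small $\epsilon$ and tend to $x_k$ and $y_k$. Since
$v_1v_2=z_ku_1u_2$ at $\zeta_k$, the two pairs are admissible for
$\vs{x}^\epsilon$ and $\vs{y}^\epsilon$. Lemma~\ref{lem:var}
and~\eqref{eq:descent} give
$F(\vs{x}^\epsilon)+F(\vs{y}^\epsilon)<\E(\vs{b})$, a contradiction.
\end{proof}

\subsection{Long windows}
Restricting $S$ to unimodular constants leads to the quantity
\begin{equation}
L(\tau)=4\left|\vs{z}^\dagger\Pi(\vs{z})^{-1}\one\right|
-4\vs{z}^\dagger\Pi(\vs{z})^{-1}\vs{z}.
\end{equation}

\begin{cor}\label{cor:long}
The bound $\E_{\min}\geq L(\tau)$ always holds. Suppose that $K\geq2$ and
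$\eta_1<\eta_k$ for $k\geq2$, and let
\[
\Gamma=\prod_{k=2}^K\left|\frac{\zeta_1-\zeta_k^*}{\zeta_1-\zeta_k}\right|>1.
\]
Then $\E_{\min}=L(\tau)$ for all sufficiently large $\tau$. As $\tau\to\infty$,
\begin{equation}\label{eq:long}
\E_{\min}\sim8\eta_1\Gamma e^{-4\eta_1\tau},\qquad
\min_{|b_k|=1}\E\sim8\eta_1\Gamma^2e^{-4\eta_1\tau}.
\end{equation}
\end{cor}
\begin{proof}
Take $\vs{s}=e^{i\theta}\one$, so that $\Pi(\vs{w})=\Pi(\vs{z})$, and choose
$\theta$ to be an argument of $\vs{z}^\dagger\Pi(\vs{z})^{-1}\one$. Then
$\vs{w}^\dagger\vs{d}=L/4$, and the bound follows from~\eqref{eq:half}
and~\eqref{eq:main}. With $R=e^{-i\theta/2}$ and $N=p\ovl{p}-P\ovl{P}$,
equation~\eqref{eq:key} holds because $\ovl{P}(\zeta_k)=w_kP(\zeta_k)$. The
attainment step in the proof of Theorem~\ref{thm:main} therefore gives equality
whenever $N\geq0$ on $\field{R}$.

As $\tau\to\infty$, both $\Pi(\vs{z})^{-1}\one$ and $\vs{d}$ tend to $M^{-1}\one$.
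The first entry of this vector has modulus $2\eta_1\Gamma$, by~\eqref{eq:d} with
$\vs{w}=\vs{0}$ and $P=\ovl{p}$. Hence $L\sim8\eta_1\Gamma|z_1|$. The entries of
$\vs{c}=\vs{w}^*\vs{d}$ sum to $L/4$, so
\[
f_{\vs{c}}(\xi)=\frac{iL/4}{\xi-\zeta_1^*}
+\sum_{k\geq2}\frac{ic_k(\zeta_k^*-\zeta_1^*)}{(\xi-\zeta_k^*)(\xi-\zeta_1^*)},
\]
and $c_k=o(|z_1|)$ for $k\geq2$. Uniformly in $\xi\in\field{R}$, it follows that
\[
\frac{N}{|p|^2}=2\Re f_{\vs{c}}-|f_{\vs{c}}|^2
=\frac{\eta_1L/2+o(|z_1|)}{|\xi-\zeta_1|^2},
\]
which is positive for large $\tau$.

If all $|b_k|=1$, then $G\to M$. Each of $F(\vs{x})$ and $F(\vs{y})$ is then
asymptotic to $2(M^{-1})_{11}|z_1|$, uniformly in the phases. Cauchy's determinant
formula gives $(M^{-1})_{11}=2\eta_1\Gamma^2$.
\end{proof}

Under these hypotheses, the shortest window that leaves a fraction
$\epsilon_{\text{tails}}\to0$ of the energy outside has length
\begin{equation}\label{eq:width}
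2\tau=\frac{1}{2\eta_1}\log\frac{8\eta_1\Gamma}{\epsilon_{\text{tails}}C_0}+o(1).
\end{equation}
The width of the symmetric pulses found in~\cite{SABT2017} is the same expression
with $\Gamma^2$ in place of $\Gamma$, so optimal norming constants halve the term
that comes from the interaction of the solitons. Equation~\eqref{eq:long} also
corrects the conclusion of~\cite{V2019} that $|b_k|=1$ is asymptotically optimal.
The expansion used there holds $\vs{b}$ fixed as $\tau$ grows, whereas the
optimal $\vs{b}$ depends on $\tau$.

\section{Spectral Width}\label{sec:SW}
Let $C_1=4i\sum_k\Im\zeta_k^2$ and $C_2=-\frac{16}{3}\sum_k\Im\zeta_k^3$. The
variance of the Fourier spectrum of $q$ is~\cite{V2018CNSNS}
\[
\langle\Delta\xi^2\rangle=\frac{1}{C_0}\int|q|^4dt
+\frac{C_1^2}{C_0^2}-\frac{C_2}{C_0}.
\]
The Cauchy--Schwarz inequality for the form $G^{-1}$ in~\eqref{eq:tails} gives
$|q|^2\leq\E^{(-)}\E^{(+)}$. Since $d\E^{(-)}=|q|^2dt$, we obtain
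$\int|q|^4dt\leq\int_0^{C_0}E(C_0-E)\,dE=C_0^3/6$. Thus
\begin{equation}
\langle\Delta\xi^2\rangle\leq\frac{C_0^2}{6}+\frac{C_1^2}{C_0^2}-\frac{C_2}{C_0}
\end{equation}
for all norming constants, and hence everywhere along the fiber. The bound
in~\cite{V2019} has the coefficient $1/4$. The coefficient $1/6$ cannot be lowered
in general, since equality holds for $K=1$.

\section{Examples}\label{sec:examples}
\subsection{The eigenvalues of a hyperbolic secant}
The profile $K\operatorname{sech}t$ is a $K$-soliton with
$\zeta_k=i(k-\frac12)$~\cite{SY1974}. Its tails carry the energy
$2K^2(1-\tanh\tau)\sim4K^2e^{-2\tau}$. Here $\Gamma=\prod_{k=2}^Kk/(k-1)=K$, so
$\E_{\min}\sim4Ke^{-2\tau}$. For long windows, the optimal pulse with the same
eigenvalues thus loses $K$ times less energy. By~\eqref{eq:width}, it is shorter
by $\log K+o(1)$ at equal tolerance.

\subsection{Two imaginary eigenvalues}
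Let $\zeta_k=i\eta_k$ with $\eta_1<\eta_2$, and write $\ch_k=\cosh2\eta_k\tau$ and
$\sh_k=\sinh2\eta_k\tau$. The ratio $\ch_2/\ch_1$ increases from $1$ to $\infty$,
so there is a unique $\tau_c>0$ at which $\eta_1\ch_2=\eta_2\ch_1$. We use the
variable $\lambda=-i\zeta$, in which $\field{C}_+$ is the half-plane
$\Re\lambda>0$. On real polynomials in $\lambda$, the bar acts as
$\lambda\mapsto-\lambda$.

\subsubsection{Short windows}
Take $b_1=1$ and $b_2=\pm1$, so that $\vs{x}=\vs{y}$ is real. Then
$A=-(\lambda^2+\alpha_1\lambda+\alpha_0)$ and $B=-(\beta_1\lambda+\beta_0)$ have
real coefficients, and $\E=C_0-4\alpha_1$. The conditions~\eqref{eq:pair} become
\begin{align*}
\eta_k^2+\alpha_0&=b_k(\beta_1\eta_k\ch_k+\beta_0\sh_k),\\
\alpha_1\eta_k&=b_k(\beta_1\eta_k\sh_k+\beta_0\ch_k).
\end{align*}
Eliminating $\alpha_1$ gives
\[
\beta_1(b_2\sh_2-\sh_1)=\beta_0(\ch_1/\eta_1-b_2\ch_2/\eta_2).
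\]
Hence $\ovl{B}/B$ has a pole in $\field{C}_+$ unless $b_2=1$ and
$\tau\leq\tau_c$, in which case it has none. For $b_2=1$, the linear system gives
\begin{align*}
\Delta\,\alpha_1&=(\eta_2^2-\eta_1^2)(\eta_2\ch_1\sh_2-\eta_1\ch_2\sh_1),\\
\Delta\,\alpha_0&=\eta_1\eta_2
\left(\eta_-^2\cosh^2\eta_+\tau-\eta_+^2\sinh^2\eta_-\tau\right),\\
\Delta&=(\eta_1^2+\eta_2^2)\ch_1\ch_2-2\eta_1\eta_2(1+\sh_1\sh_2),
\end{align*}
where $\eta_\pm=\eta_2\pm\eta_1$. We have $\Delta>0$ because
$\ch_1\ch_2\geq1+\sh_1\sh_2$. We have $\alpha_1,\alpha_0>0$ because
$\eta\tanh2\eta\tau$ and $\eta^{-1}\sinh\eta\tau$ increase with $\eta$. The zeros
of $A$ therefore lie in $\field{C}_-$. By Corollary~\ref{cor:test}, $(1,-1)$ is
never optimal, and $(1,1)$ is optimal exactly when $\tau\leq\tau_c$.

\subsubsection{Symmetry breaking}
Let $\tau>\tau_c$. If $\deg R=1$ in Theorem~\ref{thm:main}, then $g$ is constant
and $\vs{b}$ is a unimodular multiple of $(1,\pm1)$. This has just been excluded,
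so $S$ is constant. Since $M$ and $\vs{z}$ are real, the unique optimal $\vs{s}$
is real, and $S=\pm1$.

Write $P=-(\lambda^2+\alpha_1\lambda+\alpha_0)$, so that $J=4\alpha_1$. For
$S=-1$, the condition $\Theta(\zeta_k)=Sz_k$ reads
\[
\eta_k^2+\alpha_0=\alpha_1\eta_k\tanh2\eta_k\tau,\qquad k=1,2.
\]
For $S=1$, it holds with $\coth$ in place of $\tanh$. The difference
$\eta(\coth2\eta\tau-\tanh2\eta\tau)=2\eta/\sinh4\eta\tau$ decreases with $\eta$,
so $S=-1$ gives the smaller $\alpha_1$. Therefore
\begin{equation}
\E_{\min}=C_0-\frac{4(\eta_2^2-\eta_1^2)}
{\eta_2\tanh2\eta_2\tau-\eta_1\tanh2\eta_1\tau}.
\end{equation}
The polynomial $N$ is even in $\lambda$, has degree at most two, is nonnegative
for imaginary $\lambda$, and equals $\alpha_1^2\eta_k^2/\ch_k^2$ at
$\lambda=\eta_k$. It is thus a positive multiple of $1-\nu^2\lambda^2$, where
\[
\nu^2=\frac{\eta_1^2\ch_2^2-\eta_2^2\ch_1^2}
{\eta_1^2\eta_2^2(\ch_2^2-\ch_1^2)},\qquad0<\nu<1/\eta_2.
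\]
By~\eqref{eq:opt}, there are exactly two minimizers up to a common phase:
\begin{equation}
b_k=\left(\frac{1\pm\nu\eta_k}{1\mp\nu\eta_k}\right)^{1/2},\qquad k=1,2.
\end{equation}
The in-phase pulse, which is the best symmetric $2$-soliton~\cite{V2019}, is
therefore the best of all $2$-solitons with these eigenvalues only for
$\tau\leq\tau_c$. Beyond $\tau_c$ it is not even a local minimizer, by
Theorem~\ref{thm:local}, and the optimum passes to two asymmetric pulses that are
mirror images of each other.

\end{document}
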